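\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal teleportation of arbitrary multi-qudit states through a lossy multipartite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{minipage}{420pt}

A $2n$-qudit channel can teleport $n$ qudits if all of its qudits
arrive. We ask how many it can teleport when only an arbitrary $a$ of
Alice's qudits and an arbitrary $b$ of Bob's arrive. For faithful
teleportation the number is at most $ab/n$. For $0<a,b<n$ this bound
is attained if and only if the local dimension is an $n$th power and
the channel is, up to single-qudit unitaries, one particular genuinely
entangled state. A product of Bell states guarantees only
$\max(0,a+b-n)$. In every dimension, qubits included, a single state
teleports $ab/n-\delta n$ qudits for all loss patterns with
exponentially small error. At $ab/n+\delta n$ qudits, the mean
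fidelity of every channel and every protocol is exponentially small.
We obtain this from an exponential strong converse for entanglement
distribution from a central source over two erasure channels. \\
\end{minipage}\\

\noindent {\bf I. Introduction}\\

Bennett et al.\ [1] showed that an unknown quantum state can be sent
by means of shared entanglement and a classical message. In dimension
$q$, let
\begin{equation}
|\Phi_q\rangle=\frac{1}{\sqrt q}\sum_{j=0}^{q-1}|jj\rangle,\qquad
U^{(kl)}=\sum_{j=0}^{q-1}e^{2\pi ijk/q}\,|j+l \bmod q\rangle\langle j| .
\end{equation}
The first is a generalized Bell state (GBS). For any state
$|\Lambda\rangle$ of Alice's system $X$,
\begin{equation}\label{tele}
|\Lambda\rangle_X|\Phi_q\rangle_{AB}
=\frac1q\sum_{k,l=0}^{q-1}\big(U^{(kl)}_X|\Phi_q\rangle_{XA}\big)\,
U^{(kl)\dagger}_B|\Lambda\rangle_B .
\end{equation}
So Alice measures $(k,l)$ and Bob applies $U^{(kl)}$.

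Yeo and Chua [2] and Chen, Zhu and Guo [3] teleported several qubits
through a genuinely entangled state (GES), by which we mean a pure
state that is entangled across every bipartition. Zhang [4] treated
$n$ qudits of any dimension $d$. The protocol ${\cal D}_n$ of [4] uses
the product $|\Theta\rangle=\bigotimes_{i=1}^n|\Phi_d\rangle_{A_iB_i}$.
The protocols ${\cal D}'_n$ and ${\cal D}''_n$ use
$\Upsilon_A|\Theta\rangle$ and $\Upsilon_A\Omega_B|\Theta\rangle$,
where the unitaries $\Upsilon$ and $\Omega$ act jointly on Alice's and
on Bob's qudits. These are instances of Werner's classification [5].
As long as all $2n$ qudits arrive they perform identically, because
Alice and Bob can undo $\Upsilon$ and $\Omega$.

The choice of channel matters once qudits can be lost. Suppose that
only $a$ of Alice's qudits and $b$ of Bob's survive, at positions not
known when the channel is prepared. In the worst case $|\Theta\rangle$
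retains $\max(0,a+b-n)$ GBSs. Protecting each side by an erasure code
[6--8] is no better, since the Singleton bound limits it to
$\max(0,2\min(a,b)-n)$ qudits, up to lower-order terms for approximate
codes. Erasures on both sides have been studied for
entanglement-assisted storage by Sun and Jafar [9], and for
entanglement sharing by Khanian et al.\ [10], who leave the version
with classical communication to future work.

The closest earlier result is due to Chen, Chessa, George, Leditzky
and Chitambar [11]. They let the qudits survive independently, with
probabilities $s$ and $t$ on the two sides, and state that the
asymptotic capacity is $st$ GBSs per transmitted pair. Their converse,
in the arXiv version, has a gap. It rests on a lemma according to
which $k$ lossless qudits and $n$ lossy ones, of survival probability
$t$, share at most $kt$ GBSs' worth of entanglement. This fails for
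$1/2<t<1$: half of a qutrit GBS, encoded in the three-qutrit code [7],
is recovered with probability $3t^2-2t^3>t$. Exponential strong
converses were recently proved for one sender and one receiver
[12,13], but they do not cover two lossy receivers who communicate.

In this paper we prove three results. First, no channel faithfully
teleports more than $ab/n$ qudits for all loss patterns, and the
channel that attains this bound is unique. It is a GES of the form
$\Upsilon_A|\Theta\rangle$. Second, the bound is approached in every
dimension, for all loss patterns, with exponentially small error. For
example, if any half of the qubits on each side may be lost, almost
$n/4$ qubits can still be teleported, whereas $|\Theta\rangle$ and
erasure codes guarantee none. Third, above the bound the mean fidelity
decays exponentially, even if the losses are random. This proves the
formula of [11] and strengthens it to a strong converse.

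Section II gives the model and a faithful protocol ${\cal L}_n$.
Section III gives a protocol ${\cal L}'_n$ for arbitrary dimension.
Sections IV and V show that the two protocols are optimal, and
section VI is a summary.\\

\noindent {\bf II. Protocol ${\cal L}_n$ for faithful teleportation using a lossy GES}\\

A channel is any state, pure or mixed, of Alice's qudits
$A_1,\dots,A_n$ and Bob's qudits $B_1,\dots,B_n$, each of dimension
$d\ge2$. A loss pattern is a pair of sets $S,T\subseteq\{1,\dots,n\}$.
The qudits $A_S$ and $B_T$ survive and the others are traced out.
Alice and Bob learn $S$ and $T$. They may then use any local operations
and two-way classical communication (LOCC) to teleport a
$K$-dimensional system. Logarithms, entropies $H$ and mutual
informations $I$ are in base $d$, so $\log K$ counts teleported qudits.

The fidelity $F$ of a protocol is the overlap of its output with
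$|\Phi_K\rangle$ when half of $|\Phi_K\rangle$ is teleported. The
protocol is faithful if $F=1$. Since Alice can prepare
$|\Phi_K\rangle$ locally, this experiment is an LOCC map ${\cal M}$ on
$A_SB_T$. For a channel $\rho$ we thus have $F={\rm tr}(W\rho)$ with
$W={\cal M}^\dagger(|\Phi_K\rangle\langle\Phi_K|)$. Let $\Gamma$ denote
transposition on Bob's side. As observed by Rains [14],
\begin{equation}\label{test}
0\le W\le 1,\qquad \|W^\Gamma\|\le 1/K .
\end{equation}
Indeed, $\Gamma{\cal M}\Gamma$ is again completely positive and trace
preserving, and $|\Phi_K\rangle\langle\Phi_K|^\Gamma$ has operator norm
$1/K$. Our upper bounds use only (\ref{test}). They therefore also hold
for entanglement distillation, and for all maps ${\cal M}$ with
$\Gamma{\cal M}\Gamma$ completely positive (PPT operations).

Now suppose $d=q^n$. Write each qudit as $n$ digits of dimension $q$,
$A_i=A_{i1}\cdots A_{in}$ and $B_j=B_{j1}\cdots B_{jn}$, so that
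$|\Theta\rangle=\bigotimes_{i,j}|\Phi_q\rangle_{A_{ij}B_{ij}}$. Let
$\Upsilon$ exchange $A_{ij}$ with $A_{ji}$ for all $i<j$. Our channel is
\begin{equation}\label{xi}
|\Xi\rangle=\Upsilon_A|\Theta\rangle
=\bigotimes_{i,j=1}^n|\Phi_q\rangle_{A_{ij}B_{ji}} .
\end{equation}
Every $A_i$ shares one small GBS with every $B_j$. Each bipartition of
the $2n$ qudits splits at least one of these, so $|\Xi\rangle$ is a GES.

After the loss, the GBSs with $i\in S$ and $j\in T$ are intact. In the
protocol ${\cal L}_n$, Alice writes her input as $|S||T|$ digits and
sends each through one of these GBSs by (\ref{tele}). By linearity this
works also when the digits are entangled. Hence, for every loss
pattern, ${\cal L}_n$ is faithful with
\begin{equation}
\log K=|S||T|/n .
\end{equation}
Without loss it teleports $n$ qudits, as ${\cal D}'_n$ does. Giving
each pair of shares its own Bell state is a familiar device (see, e.g.,
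[10]). What we add, in section IV, is that no other channel does as well.

One can come close to this value with a dimension independent of $n$.
If $d=q^\Delta$ with $\Delta\ge3$, put the small GBSs on the edges of a
$\Delta$-regular bipartite Ramanujan multigraph, which exists for every
$n$ [15]. By the expander mixing lemma at least
$\Delta|S||T|/n-2\sqrt{\Delta|S||T|}$ of them survive. This gives a
faithful protocol with $\log K\ge|S||T|/n-2n/\sqrt\Delta$.\\

\noindent {\bf III. Protocol ${\cal L}'_n$ for qudits of arbitrary dimension}\\

A qubit cannot be split into digits. Instead we superpose many pairings
of Alice's qudits with Bob's, and mark each pairing so that Alice can
recognize it after the loss. Hiding control information at random
positions is an idea from classical coding, used by Guruswami and
Smith [16].\\

\noindent {\bf Theorem 1.} {\it For every $0<\delta<1$ there are
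$\gamma>0$ and $n_0$ with the following property. For all $d\ge2$ and
$n\ge n_0$ there is a pure channel $|\Xi'\rangle$ which, for every loss
pattern $(S,T)$ and every positive integer $k\le|S||T|/n-\delta n$,
teleports $k$ qudits with fidelity at least $1-2^{-\gamma n}$.}\\

\noindent {\it Proof.} Let $m=\lfloor\delta n/8\rfloor$. A label $\ell$
is a pair $(\sigma,\tau)$ of permutations of $\{1,\dots,n\}$. It defines
the marker set $C_\ell=\{\sigma(1),\dots,\sigma(m)\}$ and the state
\begin{equation}
|\psi_\ell\rangle=\bigotimes_{i\le m}|00\rangle_{A_{\sigma(i)}B_{\tau(i)}}
\ \bigotimes_{i>m}|\Phi_d\rangle_{A_{\sigma(i)}B_{\tau(i)}} .
\end{equation}
Only patterns with $|S|\ge\delta n$ need be considered. Call $\ell$ good
for $(S,T)$ if $|S\cap C_\ell|\ge\delta m/2$ and at least
$|S||T|/n-\delta n$ GBSs of $|\psi_\ell\rangle$ survive. Otherwise call
it bad.

We first choose the labels. For independent uniform labels $\ell,\ell'$,
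the numbers
\[
|S\cap C_\ell|,\qquad |\sigma^{-1}(S)\cap\tau^{-1}(T)|,\qquad
|C_\ell\cap C_{\ell'}|
\]
are hypergeometric. Their means are at least $\delta m$, exactly
$|S||T|/n$, and at most $\delta m/8$, respectively. The number of
surviving GBSs is at least the second number minus $m$. By Hoeffding's
inequality [17], a hypergeometric variable with $v$ draws deviates from
its mean by $\lambda v$ or more in a given direction with probability at
most $e^{-2\lambda^2v}$. So there is $\kappa>0$, depending only on
$\delta$, such that for large $n$
\begin{equation}
\Pr[\ell\text{ is bad}]\le2^{-\kappa n},\qquad
\Pr[\,|C_\ell\cap C_{\ell'}|>\delta m/4\,]\le2^{-\kappa n},\qquad
\nu:=d^{-\delta m/8}\le2^{-\kappa n}.
\end{equation}
Draw $L=\lfloor2^{\kappa n/4}\rfloor$ labels independently, and put
$u=\lceil4/\kappa\rceil$. The probability that some pattern has $u$ or
more bad labels is at most $4^nL^u2^{-\kappa nu}\le2^{-n}$. The
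probability that some two marker sets share more than $\delta m/4$
points is at most $L^22^{-\kappa n}\le2^{-\kappa n/2}$. Fix labels for
which neither happens, and take the normalized state
\begin{equation}
|\Xi'\rangle=\frac1{\sqrt Z}\sum_\ell|\psi_\ell\rangle .
\end{equation}

Let $C\subseteq C_\ell$ have at least $\delta m/2$ elements, and let
$R(C)$ project the qudits $A_C$ onto $|0\cdots0\rangle$. For
$\ell'\ne\ell$, at least $\delta m/4$ of these qudits are halves of GBSs
in $|\psi_{\ell'}\rangle$. Therefore
\begin{equation}\label{marker}
R(C)|\psi_\ell\rangle=|\psi_\ell\rangle,\qquad
\|R(C)|\psi_{\ell'}\rangle\|\le\nu .
\end{equation}
Taking $C=C_\ell$ gives $|\langle\psi_\ell|\psi_{\ell'}\rangle|\le\nu$,
and so $0<Z\le L(1+L\nu)$ for large $n$.

The protocol ${\cal L}'_n$ runs as follows. For each label that is good
for $(S,T)$, put $R_\ell=R(S\cap C_\ell)$ and
\begin{equation}
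Q_\ell=R_\ell\prod_{\ell'\ {\rm good},\ \ell'\ne\ell}(1-R_{\ell'}) .
\end{equation}
The $R_\ell$ commute, so the $Q_\ell$ are mutually orthogonal projectors
on $A_S$. Alice measures them and announces the outcome. If it is $\ell$,
the parties apply (\ref{tele}) to $k$ surviving pairs of
$|\psi_\ell\rangle$. If no $Q_\ell$ occurs, Bob outputs a fixed state.

By (\ref{marker}), $\|Q_\ell|\psi_\ell\rangle-|\psi_\ell\rangle\|\le L\nu$,
and $\|Q_\ell|\psi_{\ell'}\rangle\|\le\nu$ for every $\ell'\ne\ell$. Hence
$|\langle\psi_\ell|Q_\ell|\Xi'\rangle|\ge(1-2L\nu)/\sqrt Z$. The operation
that follows outcome $\ell$ is faithful on $|\psi_\ell\rangle$. Its
operator $W$ is thus positive and fixes $|\psi_\ell\rangle$, so
$W\ge|\psi_\ell\rangle\langle\psi_\ell|$. We obtain
\begin{equation}
F\ge\sum_{\ell\ {\rm good}}|\langle\psi_\ell|Q_\ell|\Xi'\rangle|^2
\ge\frac{(L-u)(1-2L\nu)^2}{L(1+L\nu)}\ge1-\frac uL-5L\nu .
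\end{equation}
For large $n$ this is at least $1-2^{-\kappa n/5}$. \hfill$\square$\\

The protocol needs no side information from whoever prepared the
channel. The loss pattern may be chosen with full knowledge of the
description of $|\Xi'\rangle$.\\

\noindent {\bf IV. Optimality of ${\cal L}_n$ and uniqueness of its channel}\\

We now show that the number $ab/n$ reached in section II cannot be
exceeded, and that it determines the channel.\\

\noindent {\bf Theorem 2.} {\it Let $1\le a,b\le n$. If a channel
faithfully teleports a $K$-dimensional system for every loss pattern with
$|S|=a$ and $|T|=b$, then
\begin{equation}
K\le d^{\,ab/n}.
\end{equation}
If $a,b<n$, equality is possible if and only if $d=q^n$ for an integer
$q$ and the channel equals $|\Xi\rangle$ of (\ref{xi}) up to single-qudit
unitaries.}\\

We need two lemmas. The first relates (\ref{test}) to conditional mutual
information. For LOCC, its consequence (\ref{cmi}) is the
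squashed-entanglement bound of Christandl and Winter [18]; for recent
converse bounds under PPT operations see Lami [19]. We give a direct
proof, since section V requires a form that allows operators on the lost
systems.\\

\noindent {\bf Lemma 1.} {\it Let $|\Psi\rangle$ be a unit vector of
finite-dimensional systems $ABEG$, and let $\theta>0$. There are vectors
$|\xi_N\rangle$ and $|\zeta_N\rangle$, whose distances from
$|\Psi\rangle^{\otimes N}$ tend to zero as $N\to\infty$, such that
\begin{equation}\label{lem1}
|\langle\zeta_N|X\otimes O_E\otimes O_G|\xi_N\rangle|
\le d^{\,N[I(A:B|E)/2+2\theta]}\,\|X^\Gamma\|
\end{equation}
for every operator $X$ on $A^NB^N$ and all unitaries $O_E$ on $E^N$ and
$O_G$ on $G^N$.}\\

\noindent {\it Proof.} For a subsystem $C$, let $\Pi_C$ be the spectral
projector of $\Psi_C^{\otimes N}$ onto the eigenvalues between
$d^{-N[H(C)+\theta]}$ and $d^{-N[H(C)-\theta]}$. By the law of large
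numbers, $\|(1-\Pi_C)|\Psi\rangle^{\otimes N}\|\to0$. Put
\[
Y=\Pi_{BE}\Pi_E,\qquad |\zeta_N\rangle=Y^\dagger|\Psi\rangle^{\otimes N},
\qquad|\xi_N\rangle=\Pi_{AE}\Pi_{ABE}|\Psi\rangle^{\otimes N}.
\]
Both vectors approach $|\Psi\rangle^{\otimes N}$. Let $Q=O_E\Pi_{AE}$,
and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm on $A^NB^NE^N$. The
square of the left side of (\ref{lem1}) is at most
\begin{equation}\label{l1a}
\|YXQ\,\Pi_{ABE}|\Psi\rangle^{\otimes N}\|^2
\le d^{-N[H(ABE)-\theta]}\,\|YXQ\|_2^2 .
\end{equation}
The last norm is the length of $YXQ|\omega\rangle$, where
$|\omega\rangle=\sum_i|ii\rangle$ joins the three systems to copies
$\bar A,\bar B,\bar E$. Since $Q$ does not act on $B$, the vector
$Q|\omega\rangle$ still contains the factor $\sum_i|ii\rangle_{B\bar B}$.
On this factor an operator on $B$ acts as its transpose on $\bar B$. Thus
$X_{AB}Q|\omega\rangle=X^\Gamma_{A\bar B}Q|\omega\rangle$. Now
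$X^\Gamma_{A\bar B}$ commutes with $Y$, which acts on $BE$. It follows that
\begin{equation}\label{l1b}
\|YXQ\|_2\le\|X^\Gamma\|\,\|YQ\|_2 .
\end{equation}
From $\Pi_{BE}\le d^{N[H(BE)+\theta]}\Psi_{BE}^{\otimes N}$ we get
${\rm tr}_B(Y^\dagger Y)\le d^{N[H(BE)-H(E)+2\theta]}$. Also
${\rm tr}_{AE}(Q^\dagger Q)={\rm tr}\,\Pi_{AE}\le d^{N[H(AE)+\theta]}$.
Hence
\begin{equation}\label{l1c}
\|YQ\|_2^2\le d^{\,N[H(AE)+H(BE)-H(E)+3\theta]} .
\end{equation}
Combining (\ref{l1a})--(\ref{l1c}) and taking the square root gives
(\ref{lem1}). \hfill$\square$\\

If $W$ acts on $AB$, satisfies (\ref{test}) and fixes $|\Psi\rangle$, take
$X=W^{\otimes N}$ and trivial $O_E,O_G$. The left side of (\ref{lem1})
tends to $1$, and $\theta$ is arbitrary, so
\begin{equation}\label{cmi}
I(A:B|E)\ge2\log K .
\end{equation}

The second lemma concerns entropies averaged over loss patterns, a tool
also used in entropic proofs of Singleton bounds [20]. Fix a pure channel
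and draw $S$ and $T$ independently by one of two rules. Under the
\emph{fixed-size rule} they are uniform sets of sizes $xn$ and $yn$, with
$x,y\in\{0,1/n,\dots,1\}$. Under the \emph{independent rule} each index
belongs to $S$ with probability $x$ and to $T$ with probability $y$. Define
\begin{equation}
g(x,y)=\mathbb E\,H(A_SB_T),\qquad
J(x,y)=\mathbb E\,I(A_S:B_T)=g(x,0)+g(0,y)-g(x,y).
\end{equation}

\noindent {\bf Lemma 2.} {\it Under either rule, $g$ is concave in each
variable, with slopes at most $n$. Moreover $J(x,y)\le2xyn$ whenever
$x\ge1/2$.}\\

\noindent {\it Proof.} Under the fixed-size rule, $g(x,y+1/n)-g(x,y)$ is
the mean of $H(B_j|A_SB_T)$ with $j$ uniform outside $T$. Under the
independent rule,
$\partial_yg=\sum_j\mathbb E\,H(B_j|A_SB_{T\setminus\{j\}})$. Each
conditional entropy is at most $1$, and by strong subadditivity it does
not increase when $T$ grows. The same holds in $x$, which proves the first
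claim. In particular
\begin{equation}\label{chord}
g(x,y)\ge(1-y)\,g(x,0)+y\,g(x,1).
\end{equation}
Since the channel is pure, $g(x,1)=g(1-x,0)$. For $x\ge1/2$ we conclude that
\begin{equation}\label{J}
J(x,y)\le g(0,y)+y\,[g(x,0)-g(1-x,0)]\le yn+y(2x-1)n=2xyn .
\end{equation}
\hfill$\square$\\

\noindent {\it Proof of Theorem 2.} Put $s=a/n$ and $t=b/n$, and use the
fixed-size rule. Since $W\le1$, the operator $W$ of a faithful protocol
fixes every vector in the support of the channel. Let $|\psi\rangle$ be any
such unit vector. By (\ref{cmi}),
\begin{equation}\label{rect}
I(A_S:B_T|A_{S'}B_{T'})\ge2\log K
\end{equation}
whenever $|S|=a$, $|T|=b$, $S'\cap S=\emptyset$ and $T'\cap T=\emptyset$.

Lemma 2 does not apply directly if $s<1/2$. We therefore pool several
disjoint sets, as in the monogamy argument of Koashi and Winter [21]. Let
$r$ be the least positive integer with $rs\ge1/2$. Then $rs\le1$. Split any
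set $R$ of size $ra$ into $r$ sets of size $a$. The chain rule and
(\ref{rect}) give $I(A_R:B_T|B_{T'})\ge2r\log K$. Averaging,
\begin{equation}\label{strip}
J(rs,y+t)-J(rs,y)\ge2r\log K\qquad(0\le y\le1-t).
\end{equation}
At $y=0$, Lemma 2 yields $2r\log K\le2rstn$, that is, $\log K\le ab/n$.

The protocol ${\cal L}_n$ attains this bound. Conversely, suppose that
$\log K=stn$ and $0<s,t<1$. We identify the channel in three steps.

\emph{Step 1: the channel is pure and maximally entangled.} Equality holds
in (\ref{chord}) and (\ref{J}) at $(rs,t)$. So $g(0,t)=tn$. Also the concave
function $g(rs,\cdot)$ meets its chord at an interior point, and is therefore
affine. By (\ref{strip}), $J(rs,1)-J(rs,1-t)\ge J(rs,t)-J(rs,0)$. The affine
terms cancel, leaving
\[
g(0,1)-g(0,1-t)\ge g(0,t)=tn .
\]
Thus the last slope of $g(0,\cdot)$ equals $n$, and by concavity all its
slopes do. Hence $H(B_1\cdots B_n)=n$, and $|\psi\rangle$ is maximally
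entangled between Alice and Bob. This holds for every unit vector in the
support of the channel. A complex space of square matrices of dimension at
least two contains a nonzero singular matrix, so the support is
one-dimensional.

\emph{Step 2: the channel is a network of GBSs.} Now $g(x,0)=xn$ and
$g(0,y)=yn$. So $J(x,y)-2xyn$ is convex in each variable and vanishes on the
boundary of the square. It is therefore nonpositive. By (\ref{rect}) it is
nonnegative at $(s,t)$. A convex function that vanishes at both ends of an
interval and at an interior point vanishes identically. Applying this along
$y=t$, and then along each line of constant $x$, we get $J(x,y)=2xyn$
everywhere.

Let $A$ denote all of Alice's qudits, and $A_{\bar i}$ all except $A_i$.
Since $A$ is maximally mixed,
\[
I(A_i:A_{\bar i}|B_j)=I(A:B_j)-I(A_i:B_j)-I(A_{\bar i}:B_j).
\]
The right side has mean zero over $i$ and $j$, because $J$ is linear in $x$.
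The left side is nonnegative, so it vanishes for all $i,j$. We now use the
multipartite normal form of Ding, Hayden and Walter [22]: if a maximally
entangled state of $A_1\cdots A_n$ and $B_1\cdots B_n$ has
$I(A_i:A_{\bar i}|B_j)=0$ for all $i,j$, then there are factorizations
$A_i=\bigotimes_jA_{ij}$ and $B_j=\bigotimes_iB_{ji}$ in which the state is
$\bigotimes_{i,j}|\Phi_{d_{ij}}\rangle_{A_{ij}B_{ji}}$, for some integers
$d_{ij}\ge1$.

\emph{Step 3: all $d_{ij}$ are equal.} By (\ref{rect}), each $I(A_S:B_T)$
with $|S|=a$ and $|T|=b$ is at least $2ab/n$, which is their mean. So all of
them equal $2ab/n$, that is,
\[
\sum_{i\in S}\sum_{j\in T}\log d_{ij}=ab/n .
\]
As $0<a<n$, we may exchange an element of $S$ with one outside it. This shows
that $\sum_{j\in T}\log d_{ij}=b/n$ for every $i$. The same exchange in $T$
gives $\log d_{ij}=1/n$. Thus $d=q^n$ with $q=d_{ij}$, and $|\psi\rangle$ is
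(\ref{xi}) up to single-qudit unitaries. \hfill$\square$\\

\noindent {\bf V. Optimality of ${\cal L}'_n$: a strong converse}\\

Theorem 2 leaves open whether much more could be sent at a lower fidelity, or
under random losses. We now exclude both. Below, $h_2$ is the binary entropy
in bits.\\

\noindent {\bf Theorem 3.} {\it There is a universal constant $c>0$ with the
following property. Let Alice's and Bob's qudits survive independently with
probabilities $s>0$ and $t>0$. For all $n$ and $d$, every channel, and all
protocols for teleporting a $K$-dimensional system, the fidelity averaged over
loss patterns satisfies
\begin{equation}\label{sc}
\bar F\le\max\Big\{2^{-c\eta^2n},\ K^{-1}d^{\,[st+h_2(\eta)+16\eta]n}\Big\}
\qquad\text{for every }0<\eta\le1/2 .
\end{equation}
For the average over patterns with $|S|=sn$ and $|T|=tn$, the same bound holds
with an extra factor $(n+1)^2$.}\\

The proof combines Lemmas 1 and 2 with two ideas of Beigi and Tomamichel [13],
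who build on Kondra et al.\ [12]. One is to pass to a top eigenvector. The other
is to approximate a product of projectors by a polynomial. We use the following
fact [23], in the form stated in [13]. There is a universal $c>0$ such that, for
all integers $3\le D\le M$, some real polynomial $p$ of degree at most $D$ satisfies
\begin{equation}\label{poly}
p(0)=1,\qquad |p(k)|\le2^{-cD^2/M}\quad(k=1,\dots,M).
\end{equation}

\noindent {\it Proof.} \emph{Step 1: dividing the lost qudits.} Let $W_{S,T}$ be
the operator (\ref{test}) of the protocol used for $(S,T)$. Let $f$ be the largest
eigenvalue of $\mathbb E\,W_{S,T}$, with unit eigenvector $|\psi\rangle$. Then
$\bar F\le f$. Define $J$ for $|\psi\rangle$ by the independent rule, and let $r$
again be the least positive integer with $rs\ge1/2$. The $r$ increments
$J(is+s,t)-J(is,t)$, $0\le i<r$, add up to $J(rs,t)\le2rstn$. So for some
$0\le x\le1-s$,
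\begin{equation}\label{incr}
J(x+s,t)-J(x,t)\le2stn .
\end{equation}

Let $|e\rangle$ be an erasure flag orthogonal to the qudit space. Apply to each
$A_i$ and each $B_i$ the isometries
\begin{align*}
|\phi\rangle&\mapsto\big(\sqrt s\,|\phi,e,e\rangle+\sqrt x\,|e,\phi,e\rangle
+\sqrt{1-s-x}\,|e,e,\phi\rangle\big)_{A'_iE_iG_i},\\
|\phi\rangle&\mapsto\big(\sqrt t\,|\phi,e\rangle
+\sqrt{1-t}\,|e,\phi\rangle\big)_{B'_iG'_i},
\end{align*}
respectively. Let $V$ be the tensor product of these two isometries. Its output,
which we call a site, consists of five factors of dimension $d+1$. Put
$|\Psi\rangle=V^{\otimes n}|\psi\rangle$. This is a vector of $A'B'EG$, where $G$
collects all $G_i$ and $G'_i$.

The systems $A'$, $E$ and $B'$ are outputs of erasure channels with survival
probabilities $s$, $x$ and $t$. Up to an isometry, $A'E$ is the output of one with
survival probability $s+x$. The flags on the two sides are independent. Hence
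$I(E:B')=J(x,t)$ and $I(A'E:B')=J(x+s,t)$, and (\ref{incr}) reads
\begin{equation}\label{cmi2}
I(A':B'|E)\le2stn .
\end{equation}
Let $W=\bigoplus_{S,T}W_{S,T}$ act on $A'B'$, with the blocks labelled by the
flags. It satisfies (\ref{test}), and
$(V^{\otimes n})^\dagger WV^{\otimes n}=\mathbb E\,W_{S,T}$.

\emph{Step 2: polynomial approximation.} Take $N$ copies, so that there are $M=nN$
sites. Let $P_k=VV^\dagger$ act on site $k$, and let $P=\prod_kP_k$. The operator
$PW^{\otimes N}P$ has norm $f^N$, and $|\Psi\rangle^{\otimes N}$ is an eigenvector
with that eigenvalue. For the vectors of Lemma 1, applied to $A'B'EG$, we therefore have
\begin{equation}\label{top}
|\langle\zeta_N|PW^{\otimes N}P|\xi_N\rangle|=(1-o(1))f^N\qquad(N\to\infty).
\end{equation}
Take $D=\lfloor\eta M\rfloor$ in (\ref{poly}) and put
$\tilde P=p\big(\sum_k(1-P_k)\big)$. Then $\|\tilde P\|\le1$ and
$\|\tilde P-P\|\le2^{-cD^2/M}$.

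Expand $\tilde P=\sum_\mu\alpha_\mu U_\mu$, where the $U_\mu$ are tensor products of
the unitaries $U^{(kl)}$ on the $5M$ factors. Only those that act nontrivially on at
most $D$ sites occur. Since $(d+1)^{10}\le d^{16}$ for $d\ge2$, their number is at most
\[
\sum_{i\le D}\binom Mi(d+1)^{10i}\le2^{Mh_2(\eta)}(d+1)^{10\eta M}
\le d^{\,M[h_2(\eta)+16\eta]} .
\]
The $U_\mu$ are orthonormal for the normalized trace, so
$\sum_\mu|\alpha_\mu|^2\le1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{coef}
\Big(\sum_\mu|\alpha_\mu|\Big)^2\le d^{\,M[h_2(\eta)+16\eta]} .
\end{equation}

\emph{Step 3: bounding each term.} Every product $U_\mu W^{\otimes N}U_{\mu'}$ has
the form $X\otimes O_E\otimes O_G$. Here $O_E$ and $O_G$ are unitary, and
$X=(U_A\otimes U_B)W^{\otimes N}(U'_A\otimes U'_B)$ with unitaries on Alice's and
Bob's sides. Its partial transpose is
\[
X^\Gamma=\big(U_A\otimes(U'_B)^{\rm T}\big)\,(W^\Gamma)^{\otimes N}\,
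\big(U'_A\otimes U_B^{\rm T}\big),
\]
so $\|X^\Gamma\|\le K^{-N}$. Replace $P$ by $\tilde P$ on both sides in (\ref{top}),
and apply Lemma 1 to each term. With (\ref{cmi2}) and (\ref{coef}) we find
\begin{equation}
(1-o(1))f^N\le2\cdot2^{-cD^2/M}
+d^{\,M[h_2(\eta)+16\eta]}\,d^{\,N(stn+2\theta)}K^{-N}.
\end{equation}
Take $N$th roots, let $N\to\infty$, and then let $\theta\to0$. This gives (\ref{sc}).

Finally, let $sn$ and $tn$ be integers. They are the most likely values of $|S|$ and
$|T|$ under the independent rule, so both occur with probability at least $(n+1)^{-2}$.
Conditioned on this event the pattern is uniform. Using arbitrary protocols for the
other patterns, we obtain the last claim from (\ref{sc}). \hfill$\square$\\

Given $\delta>0$, choose $\eta$ with $h_2(\eta)+16\eta\le\delta/2$. Then
$\log K\ge(st+\delta)n$ forces $\bar F\le2^{-\gamma'n}$, where
$\gamma'=\min(c\eta^2,\delta/2)$ depends only on $\delta$. Together with Theorem 1,
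this shows that $stn$ is a sharp threshold in every dimension, and that the threshold
is the same for worst-case and for random losses. The capacity formula of [11] is the
special case of independent losses and fidelity tending to one.\\

\noindent {\bf VI. Summary}\\

We have extended the teleportation of $n$ qudits through a $2n$-qudit channel to the
case where only $a$ and $b$ qudits reach the two parties. At most $ab/n$ qudits can
then be teleported faithfully for all loss patterns. If both sides suffer loss, the GES
used in ${\cal L}_n$ is the only channel that attains this bound, so genuine
multipartite entanglement is necessary for attaining it. The protocol ${\cal L}'_n$
approaches the bound in every dimension, and beyond the bound the mean fidelity decays
exponentially. We have not determined the best strictly faithful rate for a fixed small
dimension such as $d=2$.\\

\noindent {\bf References}

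\noindent[1] C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, and
W. K. Wootters, Phys. Rev. Lett. {\bf 70}, 1895 (1993).

\noindent[2] Y. Yeo and W. K. Chua, Phys. Rev. Lett. {\bf 96}, 060502 (2006).

\noindent[3] P. X. Chen, S. Y. Zhu, and G. C. Guo, Phys. Rev. A {\bf 74}, 032324 (2006).

\noindent[4] Z. J. Zhang, Teleportation of arbitrary $n$-qudit state with multipartite
entanglement, arXiv preprint (November 2006).

\noindent[5] R. F. Werner, J. Phys. A {\bf 34}, 7081 (2001).

\noindent[6] C. H. Bennett, D. P. DiVincenzo, and J. A. Smolin, Phys. Rev. Lett.
{\bf 78}, 3217 (1997).

\noindent[7] R. Cleve, D. Gottesman, and H.-K. Lo, Phys. Rev. Lett. {\bf 83}, 648 (1999).

\noindent[8] T. Bergamaschi, arXiv:2304.06269.

\noindent[9] H. Sun and S. A. Jafar, arXiv:2510.17781.

\noindent[10] Z. Khanian, D. Lee, D. Leung, Z. Li, A. May, S. Miao, T. Mori, F. Salek,
J. Yi, and B. Yoshida, arXiv:2509.21462.

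\noindent[11] X. Chen, S. Chessa, I. George, F. Leditzky, and E. Chitambar,
arXiv:2411.04977, Sec.~3.1.

\noindent[12] T. V. Kondra, R. Brinster, H. Kampermann, D. Bru{\ss}, and N. Wyderka,
arXiv:2608.01308.

\noindent[13] S. Beigi and M. Tomamichel, arXiv:2609.11771.

\noindent[14] E. M. Rains, IEEE Trans. Inf. Theory {\bf 47}, 2921 (2001).

\noindent[15] A. W. Marcus, D. A. Spielman, and N. Srivastava, SIAM J. Comput.
{\bf 47}, 2488 (2018).

\noindent[16] V. Guruswami and A. Smith, J. ACM {\bf 63}, 35 (2016).

\noindent[17] W. Hoeffding, J. Am. Stat. Assoc. {\bf 58}, 13 (1963).

\noindent[18] M. Christandl and A. Winter, J. Math. Phys. {\bf 45}, 829 (2004).

\noindent[19] L. Lami, arXiv:2610.12454.

\noindent[20] M. Grassl, F. Huber, and A. Winter, IEEE Trans. Inf. Theory {\bf 68},
3942 (2022).

\noindent[21] M. Koashi and A. Winter, Phys. Rev. A {\bf 69}, 022309 (2004).

\noindent[22] D. Ding, P. Hayden, and M. Walter, J. High Energy Phys. 12 (2016) 145;
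arXiv:1608.04750.

\noindent[23] H. Buhrman, R. Cleve, R. de Wolf, and C. Zalka, in Proc. 40th IEEE FOCS
(1999), p.~358; A. A. Sherstov, SIAM J. Comput. {\bf 49}, 1173 (2020).

\end{document}
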